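\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{keythm}{Theorem}
\renewcommand{\thekeythm}{\Alph{keythm}}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
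\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{Faithful mixed braid group actions from line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan and Segal showed that mixed braid groups act faithfully on the derived categories of certain deformations of the resolved $A_k$ surface singularity. We give a short proof by calculating with line bundles. One vanishing lemma gives the braid relations, for all the deformations at once. Three Koszul sequences and an induction on word length give faithfulness. The faithfulness theorem of Seidel and Thomas for the undeformed surface is not assumed, but comes out as a special case.
\end{abstract}
\subjclass[2020]{Primary 14F08; Secondary 18G80, 20F36}

\maketitle
\setcounter{tocdepth}{2}
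\tableofcontents

\section{Introduction}

Suppose that a torus acts on a vector space, with weights summing to zero. The generic GIT quotients, or \emph{phases}, are then derived equivalent, and a closed chain of wall-crossings gives an autoequivalence of a single phase. Identifying the resulting group involves two tasks: proving the expected relations, and proving that there are no others.

Donovan and Segal \cite{DS} did both for a family of deformations of the minimal resolution of the $A_k$ singularity, and the groups they found were mixed braid groups. In this paper we reduce both tasks to short calculations with line bundles.

\subsection{Main result}

Let $Y$ be the minimal resolution of $\{uv=z^{k+1}\}$. A partition $\Gamma$ of $\{0,\ldots,k\}$ determines two things (see Section~\ref{sect.construction}):
\begin{enumerate}
\item the subgroup $B_\Gamma\subset B_{k+1}$ of braids whose permutation preserves each part of $\Gamma$;
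\item a deformation $X_\Gamma$ of $Y$, with one parameter fewer than $\Gamma$ has parts.
\end{enumerate}

\begin{keythm}[{\cite[Theorem A]{DS}}; Corollary~\ref{cor.main} below]\label{keythm}
The group $B_\Gamma$ acts faithfully on $\Db(X_\Gamma)$, for every $k\geq1$ and every partition $\Gamma$.
\end{keythm}

The action we construct is built from the same flop functors and spherical twists as the one in \cite{DS}. We also recover its extension to a groupoid, and its compatibility with coarsening $\Gamma$. If $\Gamma$ has one part, the statement is the theorem of Seidel and Thomas \cite{ST} for $Y$.

The proof in \cite{DS} obtains the relations from the toric fans of the $X_\Gamma$, the theory of windows, and base change for Fourier--Mukai kernels. It takes faithfulness from \cite{ST}, which rests on the work of Khovanov and Seidel \cite{KS}. The actions can also be constructed by representation theory \cite{BR,CK}, and Halpern-Leistner and Sam \cite{HS} construct such actions for all quasi-symmetric representations, without proving faithfulness. On the surface there are several later proofs of faithfulness. Brav and Thomas \cite{BT} use Garside normal form, Hirano and Wemyss \cite{HW} use Deligne normal form and torsion pairs, and Licata and Queffelec \cite{LQ} use a ping-pong lemma. Nordskova and Volkov \cite{NV} avoid normal forms, and follow the extreme degrees of Ext groups through a word in the spherical twists.

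Our method is as follows. Each phase has a preferred sum of $k+1$ line bundles, which is tilting on every phase. This defines an equivalence between any two phases, and one vanishing lemma shows that these equivalences compose correctly along minimal chains of walls. For faithfulness we attach a class of objects $\cP(\beta)\subset\Db(Y)$ to each braid $\beta$, and compare these classes for braids with at most three crossings. Everything else is a formal induction. So we need no windows or Fourier--Mukai kernels, no normal forms, and no calculation of how a long braid acts. The quoted inputs are standard: the derived equivalence given by a tilting bundle, generation by powers of an ample line bundle, and centrality of the full twist.

Several of the ideas have earlier sources. Comparing many phases through one set of line bundles, and testing faithfulness on $Y$, both come from \cite{DS}. Our bundles are instances of those in \cite{VdB,HS,SV}. Composition of tilting functors along minimal paths appears in \cite{HW}. The plan of passing to positive braids and detecting their left divisors is that of \cite{BT,NV}, and our induction resembles Garside's treatment of common multiples \cite{Ga}. The condition $\Ext^{>0}=0$ is the silting order of \cite{AI}. Its relation to positivity of braids, which is our Theorem~\ref{thm.positive}, has known analogues in \cite{AM,LQ,MY}. What we believe to be new is the direct proof of that relation from Lemma~\ref{lem.P}, and the derivation of all the actions from Lemma~\ref{lem.ext}.

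\subsection{Outline}
\begin{itemize}
\item Section~\ref{sect.examples} treats the case $k=1$, then defines the varieties and states the results.
\item Section~\ref{sect.toric} proves the vanishing lemma and constructs the equivalences.
\item Section~\ref{sect.actions} proves the braid relations and faithfulness. Its last part, which is not needed for Theorem~\ref{keythm}, identifies our generators with those of \cite{DS}.
\end{itemize}
We work over $\C$, and all functors are derived. As in \cite{DS}, an \emph{action} is a homomorphism to the group of autoequivalences modulo natural isomorphism.

\section{Examples and results}\label{sect.examples}

\subsection{The \texorpdfstring{$A_1$}{A1} examples}

Let $\C^*$ act on $\C^4$, with weight $1$ on the co-ordinates $b_0,a_1$ and weight $-1$ on $a_0,b_1$. The two phases are related by the Atiyah flop. The equivariant bundle $\cE=\cO\oplus\cO(1)$ is tilting on both, with the same endomorphism algebra, and this gives a derived equivalence.

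Now impose $a_0b_0=a_1b_1$. Both phases become the surface $Y$, and they are identified by exchanging the indices $0$ and $1$. We get an autoequivalence $t$ of $\Db(Y)$ which fixes $\cO$ and sends $\cO(1)$ to $\cO(-1)$. Let $\cP$ be the class of objects $F$ with $\Ext^{>0}(F,\cE)=0$. The Euler sequence
\[0\To\cO(-1)\To\cO^{\oplus2}\To\cO(1)\To0\]
shows that $t\cP\subset\cP$. The inclusion is strict because the sequence doesn't split, so $t$ has infinite order. To prove faithfulness for larger $k$, the only further thing we need to understand is $t_i\cP\cap t_j\cP$, for two generators $t_i$ and $t_j$.

\subsection{Statement of results}

\subsubsection{Construction}\label{sect.construction}
Fix $k\geq1$, and a partition $\Gamma$ of $[0,k]=\{0,\ldots,k\}$ into $s+1$ parts. Give $\C^{2(k+1)}$ co-ordinates $a_p,b_p$ for $p\in[0,k]$, put $z_p=a_pb_p$, and let
\[V_\Gamma=\{\,z_p=z_q\text{ whenever $p$ and $q$ lie in the same part of }\Gamma\,\}.\]
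The torus $(\C^*)^{k+1}$ acts on $V_\Gamma$, so that $a_p$ has weight $e_p\in\Z^{k+1}$ and $b_p$ has weight $-e_p$. Let $G$ be the kernel of the character $\one=(1,\ldots,1)$. This is the torus of \cite[\S2.2]{DS}, modulo the subgroup which acts trivially.

A permutation $\sigma\in S_{k+1}$ orders $[0,k]$, by the rule that $p<_\sigma q$ if $\sigma(p)<\sigma(q)$. The corresponding phase is
\[X^\sigma_\Gamma=V^\sigma_\Gamma/G,\qquad\text{where}\qquad V_\Gamma^\sigma=V_\Gamma\setminus\bigcup_{p<_\sigma q}\{b_p=a_q=0\}.\]
The variety $X_\Gamma$ of \cite{DS} is the \emph{standard phase} $X^1_\Gamma$, and when $\Gamma$ has one part it is the surface $Y$. We often omit $\Gamma$ from the notation.

Each $\nu\in\Z^{k+1}$ gives a line bundle $\cO(\nu)$ on the stack $\cX=[V_\Gamma/G]$, whose sections are the functions of $G$-weight $\nu$. It depends only on $\nu$ modulo $\one$. For $I\subset[0,k]$ we put $\cO(I)=\cO(\sum_{p\in I}e_p)$, and we define
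\[\cE_\sigma=\bigoplus_{j=0}^k\cO\big(\sigma^{-1}[j,k]\big).\]
So the summands of $\cE_\sigma$ correspond to the final segments of the order $<_\sigma$. We use the same symbols for the restrictions of these bundles to any phase. For $\sigma=1$ we write $\cE=\bigoplus_{j=0}^kL_j$ with $L_j=\cO([j,k])$, and we put $L_{k+1}=\cO\cong L_0$.

\subsubsection{Results}
Let $t_1,\ldots,t_k$ be the standard generators of $B_{k+1}$. Write $\bar\beta$ for the permutation of a braid $\beta$, so $s_i=\bar t_i$ exchanges $i-1$ and $i$. Let $S_\Gamma\subset S_{k+1}$ be the subgroup preserving each part of $\Gamma$. Then $B_\Gamma$ is the preimage of $S_\Gamma$. A braid is \emph{positive} if it is a product, possibly empty, of the $t_i$.

\begin{thm}\label{thm.action}
There are actions $\rho_\Gamma$ of $B_\Gamma$ on $\Db(X_\Gamma)$ with the following property. If $\tilde\Gamma$ is a coarsening of $\Gamma$ and $\iota\colon X_{\tilde\Gamma}\hookrightarrow X_\Gamma$ is the inclusion, then $\iota^*\rho_\Gamma(\beta)\cong\rho_{\tilde\Gamma}(\beta)\iota^*$ for all $\beta\in B_\Gamma$.
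\end{thm}

In particular $B_{k+1}$ acts on $\Db(Y)$. We write this action as $F\mapsto\beta F$.

\begin{thm}\label{thm.positive}
A braid $\beta$ is positive if and only if $\Ext_Y^{>0}(\beta\cE,\cE)=0$.
\end{thm}

\begin{cor}\label{cor.main}
If $\beta\in B_\Gamma$ and $\rho_\Gamma(\beta)\cE\cong\cE$, then $\beta=1$. Hence $\rho_\Gamma$ is faithful.
\end{cor}
\begin{proof}
Restricting to $Y$ gives $\beta\cE\cong\cE\cong\beta^{-1}\cE$. By Theorem~\ref{thm.positive} the vanishing condition holds for the trivial braid, so it holds for $\beta$ and $\beta^{-1}$, and both are positive. Then $\beta$ is a positive braid with exponent sum zero, so it is trivial.
\end{proof}

\section{Toric calculations}\label{sect.toric}

\subsection{Cohomology of line bundles}

Relabelling the indices, and $\Gamma$ with them, turns any phase into the standard one. The set $V^1$ is the union of the affine charts
\[U_i=\{b_0\cdots b_{i-1}\,a_{i+1}\cdots a_k\neq0\}\subset V_\Gamma,\qquad i\in[0,k].\]
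Indeed a point of $V^1$ lies in $U_i$ for the least $i$ with $b_i=0$, or in $U_k$ if there is no such $i$.

Let $S$ be the polynomial ring with one variable for each part of $\Gamma$, and write $z_p$ for the variable of the part containing $p$. The co-ordinate ring $R$ of $V_\Gamma$ is the tensor product over $S$ of the rings $S[a_p,b_p]/(a_pb_p-z_p)$, and is graded by $\Z^{k+1}$. The $p$th factor has $S$-basis $\ldots,b_p^2,b_p,1,a_p,a_p^2,\ldots$, and its localizations at $a_p$ and $b_p$ are $S[a_p^{\pm1}]$ and $S[b_p^{\pm1}]$. Therefore:
\begin{equation}\label{eqn.invert}
\begin{gathered}
\text{inverting $a_p$ leaves the weight $\nu$ part unchanged if $\nu_p\geq0$,}\\
\text{inverting $b_p$ leaves the weight $\nu$ part unchanged if $\nu_p\leq0$.}
\end{gathered}
\end{equation}
This holds for $R$, and for its localizations at co-ordinates with indices other than $p$.

Looking at monomials, we see that $\bigcup U_i$ is the semistable locus for the character $(0,1,\ldots,k)$. The action of $G$ on $U_i$ is free, with quotient $\Spec S[a_i,b_i]/(a_ib_i-z_i)\cong\C^{s+2}$. So each phase is a smooth quasi-projective variety, on which some $\cO(\nu)$ is ample.

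\begin{lem}\label{lem.cohomology}
Suppose that $\nu_q\geq\nu_p-1$ whenever $p<_\omega q$. Then $\cO(\nu)$ has no higher cohomology on $X^\omega$, and restriction $H^0(\cX,\cO(\nu))\to H^0(X^\omega,\cO(\nu))$ is bijective.
\end{lem}
\begin{proof}
We may take $\omega=1$. The cohomology of $\cO(\nu)$ is the sum of the parts of $H^*(V^1,\cO)$ of weights $\nu+n\one$, for $n\in\Z$. All these weights satisfy the hypothesis, so it is enough to show that $H^*(V^1,\cO)_\nu=R_\nu$.

No positive entry of $\nu$ comes before a negative one. So there is a $c\in[0,k]$ such that $\nu_p\leq0$ for $p<c$ and $\nu_p\geq0$ for $p>c$, and \eqref{eqn.invert} gives $\cO(U_c)_\nu=R_\nu$. Starting from $U_c$, attach the other charts in the order $U_{c+1},\ldots,U_k,U_{c-1},\ldots,U_0$. The chart $U_i$ meets the union of its predecessors in $U_i\cap\{a_i\neq0\}$ if $i>c$, and in $U_i\cap\{b_i\neq0\}$ if $i<c$. By \eqref{eqn.invert}, this intersection has the same functions of weight $\nu$ as $U_i$. By Mayer--Vietoris, attaching $U_i$ does not change the cohomology in weight $\nu$.
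\end{proof}

Say that $\tau$ lies \emph{between} $\sigma$ and $\omega$ if $p<_\sigma q$ and $p<_\omega q$ together imply $p<_\tau q$. In particular $\sigma$ and $\omega$ themselves do.

\begin{lem}\label{lem.ext}
If $\tau$ lies between $\sigma$ and $\omega$, then restriction gives an isomorphism
\[\Hom_\cX(\cE_\sigma,\cE_\tau)\cong\RHom_{X^\omega}(\cE_\sigma,\cE_\tau).\]
\end{lem}
\begin{proof}
Let $I$ be a final segment for $<_\sigma$ and $J$ a final segment for $<_\tau$. We apply Lemma~\ref{lem.cohomology} to $\nu=\sum_Je_p-\sum_Ie_p$. The hypothesis can only fail at a pair $p<_\omega q$ with $p\in J\setminus I$ and $q\in I\setminus J$. But then $p<_\sigma q$ and $q<_\tau p$, which is excluded.
\end{proof}

\subsection{Derived equivalences from tilting bundles}

If $f$ and $g$ are sections of $\cO(\lambda)$ and $\cO(\mu)$ with no common zero on a phase, then for each $\nu$ we have a Koszul exact sequence on that phase:
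\begin{equation}\label{eqn.koszul}
0\To\cO(\nu)\xrightarrow{\ (f,\,g)\ }\cO(\nu+\lambda)\oplus\cO(\nu+\mu)\xrightarrow{\ (g,\,-f)\ }\cO(\nu+\lambda+\mu)\To0.
\end{equation}

\begin{lem}\label{lem.generate}
For all $\sigma$ and $\omega$, the bundle $\cE_\sigma$ generates $\Db(X^\omega)$ as a thick subcategory.
\end{lem}
\begin{proof}
Call $\nu\in\Z^{k+1}$ \emph{good} if $\cO(\nu)$ lies in the thick subcategory generated by $\cE_\sigma$. For $p<_\omega q$, the sections $b_p$ and $a_q$ have no common zero. So \eqref{eqn.koszul} shows that if three corners of a unit square in $\Z^{k+1}$ are good, then so is the fourth.

Consider lattice paths from $-n\one$ to $n\one$ whose steps are basis vectors $e_p$. One such path runs repeatedly through the steps $e_{\sigma^{-1}(k)},\ldots,e_{\sigma^{-1}(0)}$, and all its vertices are good by the definition of $\cE_\sigma$. Exchanging two consecutive steps preserves this property, so every such path has only good vertices. Letting $n$ grow, we see that every $\nu$ is good. Finally, the powers of an ample line bundle generate the derived category of a smooth quasi-projective variety \cite[Theorem 4]{Or}.
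\end{proof}

Recall the basic theorem of tilting theory (see for example \cite{Ke}). Suppose that a vector bundle $E$ on a smooth variety $X$ generates $\Db(X)$ as a thick subcategory, and that $\Ext^{>0}(E,E)=0$. Put $A=\End E$. Then $-\otimes_AE\colon\Perf(A)\to\Db(X)$ is an equivalence, with inverse $\RHom(E,-)$.

Let $A_\sigma=\End_\cX(\cE_\sigma)$. By Lemma~\ref{lem.generate}, and Lemma~\ref{lem.ext} with $\tau=\sigma$, we have an equivalence
\[\Phi^\sigma_\omega=-\otimes_{A_\sigma}\cE_\sigma\colon\Perf(A_\sigma)\To\Db(X^\omega)\]
for every phase $X^\omega$. We define
\[F_{\omega,\sigma}=\Phi^\sigma_\omega\circ(\Phi^\sigma_\sigma)^{-1}\colon\Db(X^\sigma)\To\Db(X^\omega).\]
This sends each summand $\cO(I)$ of $\cE_\sigma$ to the bundle $\cO(I)$ on $X^\omega$.

\begin{prop}\label{prop.compose}
If $\tau$ lies between $\sigma$ and $\omega$, then $F_{\omega,\tau}\circ F_{\tau,\sigma}\cong F_{\omega,\sigma}$.
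\end{prop}
\begin{proof}
By Lemma~\ref{lem.ext},
\[(\Phi^\sigma_\omega)^{-1}\Phi^\tau_\omega\;\cong\;-\otimes_{A_\tau}\RHom_{X^\omega}(\cE_\sigma,\cE_\tau)\;\cong\;-\otimes_{A_\tau}\Hom_\cX(\cE_\sigma,\cE_\tau).\]
The last bimodule doesn't involve $\omega$, and the same calculation applies with $\tau$ in place of $\omega$. Hence $(\Phi^\sigma_\omega)^{-1}\Phi^\tau_\omega\cong(\Phi^\sigma_\tau)^{-1}\Phi^\tau_\tau$. This rearranges to $F_{\omega,\tau}\Phi^\sigma_\tau\cong\Phi^\sigma_\omega$, and we compose with $(\Phi^\sigma_\sigma)^{-1}$.
\end{proof}

\section{Mixed braid group actions}\label{sect.actions}

\subsection{Braid relations}

Let $T_i$ be the autoequivalence of $\prod_\sigma\Db(X^\sigma)$ which acts on the factor $\Db(X^\sigma)$ by $F_{s_i\sigma,\sigma}$. Define braids
\[\Delta_{ii}=t_i,\qquad\Delta_{ij}=t_it_j\ \text{ if }|i-j|\geq2,\qquad\Delta_{ij}=t_it_jt_i\ \text{ if }|i-j|=1.\]
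The defining relations of $B_{k+1}$ say that $\Delta_{ij}=\Delta_{ji}$.

\begin{prop}\label{prop.relations}
The assignment $t_i\mapsto T_i$ extends to an action $\beta\mapsto T_\beta$ of $B_{k+1}$ on $\prod_\sigma\Db(X^\sigma)$. If $\beta=\Delta_{ij}$, then $T_\beta$ acts on $\Db(X^\sigma)$ by $F_{\bar\beta\sigma,\sigma}$.
\end{prop}
\begin{proof}
Passing from $\sigma$ to $s_i\sigma$ reverses the order of a single pair of indices. As we apply the letters of the word $\Delta_{ij}$ in turn, no pair is reversed twice, so each permutation we reach lies between $\sigma$ and the next one. By Proposition~\ref{prop.compose} the composite functor is $F_{\bar\beta\sigma,\sigma}$. The word $\Delta_{ji}$ has the same permutation, so it gives the same functor.
\end{proof}

\subsection{The poset of actions}

An element $g\in S_\Gamma$ acts on $V_\Gamma$, moving the $p$th pair of co-ordinates to position $g(p)$. This normalizes $G$, and gives isomorphisms $g\colon X^\sigma\to X^{\sigma g^{-1}}$ with
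\[g_*\cO(I)=\cO(gI)\qquad\text{and}\qquad g_*\cE_\tau=\cE_{\tau g^{-1}}.\]
So $S_\Gamma$ also acts on $\prod_\sigma\Db(X^\sigma)$. By transport of structure $g_*F_{\omega,\sigma}\cong F_{\omega g^{-1},\sigma g^{-1}}\,g_*$, so this action commutes with that of $B_{k+1}$.

\begin{proof}[Proof of Theorem~\ref{thm.action}]
For $\beta\in B_\Gamma$, define $\rho_\Gamma(\beta)$ to be the composite
\[\Db(X^1)\xrightarrow{\ T_\beta\ }\Db(X^{\bar\beta})\xrightarrow{\ \bar\beta_*\ }\Db(X^1).\]
This is a homomorphism because the two actions commute.

Now let $\tilde\Gamma$ be a coarsening of $\Gamma$, and mark the data for $\tilde\Gamma$ with tildes. Restriction gives a ring homomorphism $A_\sigma\to\tilde A_\sigma$, and $\iota^*\cE_\sigma=\tilde\cE_\sigma$. Hence
\[\iota^*\circ\Phi^\sigma_\omega\cong\tilde\Phi^\sigma_\omega\circ(-\otimes_{A_\sigma}\tilde A_\sigma)\]
for every $\omega$. Comparing a general $\omega$ with $\omega=\sigma$ gives $\iota^*F_{\omega,\sigma}\cong\tilde F_{\omega,\sigma}\iota^*$. So $\iota^*$ commutes with the $T_i$, and hence with every $T_\beta$. It also commutes with $S_\Gamma$, since $\iota$ is equivariant.
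\end{proof}

\begin{rem}
Use $S_\Gamma$ to identify the phases $X^\sigma$ as $\sigma$ runs through a coset $\sigma S_\Gamma$. Then the $T_\beta$ define a representation of the action groupoid of $B_{k+1}$ on $S_{k+1}/S_\Gamma$, which is the groupoid of \cite[\S5.1]{DS}. This groupoid is connected, with isotropy group $B_\Gamma$, so Corollary~\ref{cor.main} shows that the whole representation is faithful.
\end{rem}

\subsection{Faithfulness on the surface}\label{sect.faithful}

We now work on $Y$, and prove Theorem~\ref{thm.positive}. For any braid $\beta$, put
\[\cP(\beta)=\{\,F\in\Db(Y)\;:\;\Ext^{>0}(F,\beta\cE)=0\,\}.\]
Note that $\alpha\cP(\beta)=\cP(\alpha\beta)$.

\begin{lem}\label{lem.P}
For all $i,j\in[1,k]$:
\begin{enumerate}
\item $\cE$ lies in $\cP(1)$ but not in $\cP(t_i)$;
\item $\cP(t_i)\subset\cP(1)$;
\item $\cP(t_i)\cap\cP(t_j)\subset\cP(\Delta_{ij})$.
\end{enumerate}
\end{lem}

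We first deduce the theorem, and then prove the lemma.

\subsubsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm.positive}]
Parts (1) and (2) of the lemma imply that
\[\alpha\cE\in\cP(\alpha)\qquad\text{and}\qquad\cP(\alpha u)\subset\cP(\alpha)\]
for any braid $\alpha$ and any positive braid $u$. In particular $u\cE\in\cP(1)$, which is one direction.

For the converse, recall that the full twist $\Theta=(t_1\cdots t_k)^{k+1}$ is central. It therefore equals each cyclic rotation of this word, so each $\Theta t_i^{-1}$ is positive. It follows that $\Theta^n\beta$ is positive for $n\gg0$, and so every braid has the form $v^{-1}u$ with $u$ and $v$ positive. Hence it is enough to prove:
\[\textit{if $u$ and $v$ are positive and $u\cE\in\cP(v)$, then $v^{-1}u$ is positive.}\]

We use induction on the length of $u$, i.e.\ its exponent sum. There is nothing to prove if $v=1$, so write $v=t_iv'$ with $v'$ positive. Then $u\cE\in\cP(v)\subset\cP(t_i)$. By (1) we have $u\neq1$, so $u=t_ju'$ with $u'$ positive, and $u\cE\in\cP(u)\subset\cP(t_j)$. Now (3) gives $u\cE\in\cP(\Delta_{ij})$, or equivalently
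\[u'\cE\in\cP(t_j^{-1}\Delta_{ij}).\]
Since $t_j^{-1}\Delta_{ij}$ is positive, induction shows that $\Delta_{ij}^{-1}u$ is positive. Since $t_i^{-1}\Delta_{ij}$ is positive, so is $u''=t_i^{-1}u$. This braid is shorter than $u$, and $u''\cE\in\cP(v')$. By induction again, $(v')^{-1}u''=v^{-1}u$ is positive.
\end{proof}

\subsubsection{Three exact sequences}

On $Y$ we have $a_pb_p=a_qb_q$, so for $p<q$ the formula
\[\phi_{pq}=a_p/a_q=b_q/b_p\]
defines a section of $\cO(e_p-e_q)$. It is regular everywhere, because $a_q$ and $b_p$ have no common zero.

\begin{proof}[Proof of Lemma~\ref{lem.P}]
For $\beta=\Delta_{ij}$, Proposition~\ref{prop.relations} and the definition of the action give
\begin{equation}\label{eqn.summands}
\beta L_m\cong\cO\big(\bar\beta[m,k]\big).
\end{equation}
In particular $t_i$ fixes $L_m$ for $m\neq i$, and $t_iL_i=\cO(\{i-1\}\cup[i+1,k])$. The Koszul sequence of $a_i$ and $b_{i-1}$ reads
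\[0\To t_iL_i\To L_{i-1}\oplus L_{i+1}\To L_i\To0.\]
The first two terms are sums of summands of $t_i\cE$. So $F\in\cP(t_i)$ implies $\Ext^{>0}(F,L_i)=0$, and this proves~(2).

Lemma~\ref{lem.ext} gives $\cE\in\cP(1)$. It also shows that a splitting of this sequence would be given by elements of $R$, and would express $1\in R$ as a combination of $a_i$ and $b_{i-1}$. This is impossible at the origin of $V_\Gamma$. So $\Ext^1(L_i,t_iL_i)\neq0$, and this proves~(1).

If $|i-j|\neq1$ then (3) is immediate, since by \eqref{eqn.summands} each summand $\Delta_{ij}L_m$ of $\Delta_{ij}\cE$ is $t_iL_m$ or $t_jL_m$. So let $j=i+1$. Put $(p,q,r)=(i-1,i,i+1)$, and for $I\subset\{p,q,r\}$ write $M_I=\cO(I\cup[i+2,k])$. The braids $t_i$, $t_j$ and $\Delta_{ij}$ fix every $L_m$ except for $L_i=M_{qr}$ and $L_j=M_r$, and by \eqref{eqn.summands}
\[t_iL_i=M_{pr},\qquad t_jL_j=M_q,\qquad\Delta_{ij}L_i=M_{pq},\qquad\Delta_{ij}L_j=M_p.\]
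Where $a_r=0$, both $b_p$ and $b_q$ are non-zero, so $\phi_{pq}\neq0$. Where $b_p=0$, both $a_q$ and $a_r$ are non-zero, so $\phi_{qr}\neq0$. The pairs $(\phi_{pq},a_r)$ and $(\phi_{qr},b_p)$ therefore give Koszul sequences
\begin{gather*}
0\To M_q\To M_p\oplus M_{qr}\To M_{pr}\To0,\\
0\To M_{pr}\To M_{pq}\oplus M_r\To M_q\To0.
\end{gather*}
If $F\in\cP(t_i)\cap\cP(t_j)$, then $\Ext^{>0}(F,-)$ vanishes on the outer terms. So it vanishes on $M_p$ and $M_{pq}$, and $F\in\cP(\Delta_{ij})$.
\end{proof}

This completes the proof of Theorem~\ref{keythm}.

\subsection{Geometric description of the generators}

Finally we check that our generators are the ones in \cite[\S\S3.4, 5.1]{DS}. By relabelling, it is enough to consider $F=F_{s_i,1}$, which goes from $X=X^1$ to $X'=X^{s_i}$. These phases agree away from $N=\{a_{i-1}=b_i=0\}\subset X$ and the corresponding locus in $X'$. The neighbourhood $(U_{i-1}\cup U_i)/G$ of $N$ is a vector bundle over $N$, and there are two cases.
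\begin{enumerate}
\item[(a)] If $i-1$ and $i$ lie in different parts of $\Gamma$, the neighbourhood is $\cO_{\PP^1}(-1)^{\oplus2}\times\C^{s-1}$, and $X'$ is the flop of $N$. Let $\pi$ and $\pi'$ be the maps from the common blow-up to $X$ and $X'$, and let $D$ be the exceptional divisor. The generator in \cite{DS} is the flop functor $\Psi=\pi'_*(\pi^*(-)\otimes\cO(D))$, there called $\psi_0$.
\item[(b)] If they lie in the same part, the neighbourhood is $\cO_{\PP^1}(-2)\times\C^s$. Let $\kappa\colon N\to X$ be the inclusion and $\mu\colon N\to\C^s$ the projection. Put $\cS=\kappa_*(\mu^*(-)\otimes\cO(-1))$, with right adjoint $\cR=\mu_*(\kappa^!(-)\otimes\cO(1))$. The generator in \cite{DS} is the family spherical twist $\Psi=\Cone(\cS\cR\to\mathrm{id})$.
\end{enumerate}

\begin{prop}
We have $\Psi\cong F$ in case \textup{(a)}, and $\Psi\cong s_{i*}F$ in case \textup{(b)}.
\end{prop}
\begin{proof}
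Put $A=\End_\cX(\cE)$. Since $\Psi$ is a Fourier--Mukai functor, $\Psi\Phi^1_1\cong-\otimes_A\Psi(\cE)$. So we need to show that $\Psi(\cE)$ is a sheaf, and is $A$-linearly isomorphic to $\cE|_{X'}$ in case (a) and to $s_{i*}(\cE|_{X'})$ in case (b). Away from $N$ the functor $\Psi$ is the identity, and $A$-linearity of a map of vector bundles can be checked there. Note that $L_m$ has degree $1$ on the curves in $N$ if $m=i$, and degree $0$ otherwise.

In case (a), the identifications away from $D$ extend to isomorphisms $\pi^*L_i\otimes\cO(D)\cong\pi'^*L_i$, and $\pi^*L_m\cong\pi'^*L_m$ for $m\neq i$. Also $\pi'_*\cO=\pi'_*\cO(D)=\cO$. So $\Psi(\cE)\cong\cE|_{X'}$, by an isomorphism which is the identity away from $N$.

In case (b), we have $\cR L_m=0$ for $m\neq i$, so $\Psi L_m=L_m$. Also $\kappa^!L_i=\cO(-1)[-1]$, so
\[\Psi L_i=\Cone(\kappa_*\kappa^!L_i\to L_i)=L_i\otimes\cO(N).\]
The divisor $N$ is cut out by $\phi=a_{i-1}/a_i=b_i/b_{i-1}$, so multiplication by $\phi$ identifies $\Psi L_i$ with $s_{i*}L_i$. Away from $N$, every function $f$ of weight $\nu$ satisfies $s_i^*f=\phi^{\nu_i-\nu_{i-1}}f$, as one checks on the co-ordinates. So there $s_i$ is the identity map of $X\setminus N$, and our isomorphism $\Psi(\cE)\cong s_{i*}(\cE|_{X'})$ is $f\mapsto s_i^*f$, which is $A$-linear.
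\end{proof}

\begin{thebibliography}{VdB}

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem[AM]{AM} T.~Aihara and Y.~Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, arXiv:1509.07387.

\bibitem[BR]{BR} R.~Bezrukavnikov and S.~Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 535--599.

\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem[CK]{CK} S.~Cautis and J.~Kamnitzer, \emph{Braiding via geometric Lie algebra actions}, Compos. Math. \textbf{148} (2012), 464--506.

\bibitem[DS]{DS} W.~Donovan and E.~Segal, \emph{Mixed braid group actions from deformations of surface singularities}, Comm. Math. Phys. \textbf{335} (2015), 497--543; arXiv:1310.7877.

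\bibitem[Ga]{Ga} F.~A. Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford (2) \textbf{20} (1969), 235--254.

\bibitem[HS]{HS} D.~Halpern-Leistner and S.~V. Sam, \emph{Combinatorial constructions of derived equivalences}, arXiv:1601.02030.

\bibitem[HW]{HW} Y.~Hirano and M.~Wemyss, \emph{Faithful actions from hyperplane arrangements}, arXiv:1612.02582.

\bibitem[Ke]{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{27} (1994), 63--102.

\bibitem[KS]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem[LQ]{LQ} A.~M. Licata and H.~Queffelec, \emph{Braid groups of type ADE, Garside monoids, and the categorified root lattice}, arXiv:1703.06011.

\bibitem[MY]{MY} Y.~Mizuno and D.~Yang, \emph{Derived preprojective algebras and spherical twist functors}, arXiv:2407.02725.

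\bibitem[NV]{NV} A.~Nordskova and Y.~Volkov, \emph{Faithful actions of braid groups by twists along ADE-configurations of spherical objects}, arXiv:1910.02401.

\bibitem[Or]{Or} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem[ST]{ST} P.~Seidel and R.~P. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[SV]{SV} \v{S}.~\v{S}penko and M.~Van den Bergh, \emph{Tilting bundles on hypertoric varieties}, arXiv:1805.05285.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004), 423--455.

\end{thebibliography}

\end{document}
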